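\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Lattice polytopes of given degree with few vertices]
{Lattice polytopes of given degree with few vertices: a short proof of Nill's pyramid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be an $n$-dimensional lattice polytope with at most $c+n+1$ vertices whose $h^*$-polynomial has degree at most $d$. Nill showed that $P$ is a lattice pyramid if $n \geq c(2d+1)+4d-1$. We prove this by a single averaging argument, which treats all lattice polytopes at once and needs only $n \geq 3c+4d-1$. As a supplement we determine the optimal bound.
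\end{abstract}

\maketitle

\section{Introduction and main results}

Let $P \subseteq \R^n$ be an $n$-dimensional polytope with vertices in $\Z^n$. Its {\em $h^*$-polynomial} $h^*_P(t)=h^*_0+h^*_1t+\cdots+h^*_nt^n$ is defined by
\[\sum_{k \geq 0} \card{kP \cap \Z^n}\, t^k = \frac{h^*_P(t)}{(1-t)^{n+1}}.\]
Comparing linear terms gives $h^*_1=\card{P\cap\Z^n}-n-1$.

\begin{definition}
The {\em degree} $\deg(P)$ is the degree of $h^*_P(t)$. The {\em codegree} $\codeg(P)$ is the least integer $k\geq 1$ for which the interior of $kP$ contains a lattice point.
\end{definition}

Ehrhart--Macdonald reciprocity links the two notions \cite[Theorem~4.5]{BR07}:
\begin{equation}\label{codeg}
\codeg(P)=n+1-\deg(P).
\end{equation}

\begin{definition}\label{pyr-def}
We call $P$ a {\em lattice pyramid} with apex $v$, if $v$ is a vertex of $P$ and some affine function $u$ with integer values on the lattice equals $1$ at $v$ and $0$ at all other vertices.
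\end{definition}

Taking $v$ as the origin and $1-u$ as the last lattice coordinate, we recover the usual description $P \cong \conv(0,Q\times\{1\})$, where $Q$ is a lattice polytope of dimension $n-1$. A point counts as a lattice pyramid over the empty set.

\medskip

Batyrev \cite{Bat06} discovered that lattice polytopes of fixed degree and normalized volume are lattice pyramids once their dimension is large enough. Nill replaced the volume by the number of vertices in excess of $n+1$. The following is the main theorem of \cite{Nil08}, where $\N=\{0,1,2,\ldots\}$:

\begin{thm}[Nill]\label{nill}
For $c,d\in\N$, every lattice polytope of dimension
\[n \geq c(2d+1)+4d-1\]
with at most $c+n+1$ vertices and degree at most $d$ is a lattice pyramid.
\end{thm}

In particular, one may take $c=h^*_1$. Nill's proof has two stages. Simplices are handled by a greedy choice of lattice points in the fundamental parallelepiped. The remaining vertices are then added one at a time, by an induction that rests on a bound for the size of circuits. Both stages invoke Stanley's monotonicity theorem. Higashitani \cite{Hig19} shortened one step for simplices and sharpened the greedy estimate. We know of no other proof for general polytopes.

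\medskip

Here we give a direct proof of a stronger statement:

\begin{thm}\label{main}
For $c,d\in\N$, every lattice polytope of dimension
\[n \geq 3c+4d-1\]
with at most $c+n+1$ vertices and degree at most $d$ is a lattice pyramid.
\end{thm}

This contains Theorem~\ref{nill}. For $d\geq1$ we have $3c\leq c(2d+1)$. For $d=0$ we have $h^*_1=0$, so the polytope has only $n+1$ vertices and Theorem~\ref{main} applies with $c=0$.

The idea is to write lattice points as real combinations of {\em all} vertices, although the coefficients are then not unique. At most $2(c+d)$ coefficients of such a combination can be non-integral. On the other hand, unless the polytope is a lattice pyramid, averaging produces a combination in which more than half of them are. The proof uses no induction, circuits or monotonicity theorem, and simplices are not a separate case. The only result we quote for it is \eqref{codeg}.

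\begin{remark}
For simplices, the group of coefficient vectors used below is classical (see \cite{BH13}), and our Lemmas~\ref{small} and \ref{apex} specialize to lemmas in \cite[Section~2]{Nil08}. The pairing of $x$ with $-x$ appears for simplices in \cite[Section~2]{Hig19}. The averaging is the one familiar from Plotkin's bound in coding theory \cite{Plo60}. Our contribution is the observation that these arguments can be run directly on an affinely dependent set of vertices.
\end{remark}

\medskip

With a little more work the same approach gives the best possible bound. Let $s(m)$ be the number of ones in the binary expansion of $m\in\N$. For simplices of degree $d\geq 1$ the optimal assumption is $n\geq 4d-s(d)$, by \cite{Hig19}. For all other polytopes we obtain:

\begin{thm}\label{sharp}
For $c,d\geq 1$, every lattice polytope of dimension
\[n \geq c+4d-2-s(d-1)\]
with exactly $c+n+1$ vertices and degree at most $d$ is a lattice pyramid. This bound is optimal for all $c,d\geq1$.
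\end{thm}

For $d=1$ we recover the bound $n\geq c+2$ known from the classification in \cite{BN07}. It also follows that $3c$ can be replaced by $c$ in Theorem~\ref{main}. A counterpart for point configurations without a lattice is due to Nill and Padrol \cite{NP15}: a configuration of $c+n+1$ points of dimension $n$ and combinatorial degree $\delta$ is a pyramid if $n\geq c+2\delta$.

\bigskip

The second section contains the complete proof of Theorem~\ref{main}, and hence of Theorem~\ref{nill}. The third section proves Theorem~\ref{sharp} and is not needed for either of them.

\section{Proof of Theorem \ref{main}}

Let $P$ be an $n$-dimensional lattice polytope of degree $\leq d$. We place it in $\R^n\times\{1\}$, so that its vertices $v_1,\ldots,v_N\in\Z^{n+1}$ span $\R^{n+1}$. We write $[N]:=\{1,\ldots,N\}$ and consider the additive group
\[\Lambda:=\Big\{x\in\R^N \,:\, \sum_{j=1}^N x_jv_j\in\Z^{n+1}\Big\}\supseteq\Z^N.\]
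The {\em support} of a real vector $x$ is $\supp(x):=\{j \,:\, x_j\notin\Z\}$.

\begin{lemma}\label{small}
Every $x\in\Lambda$ satisfies $\card{\supp(x)}\leq 2(N-n-1+d)$.
\end{lemma}

\begin{proof}
Let $y,z\in(0,1]^N$ be congruent to $x$ and $-x$ modulo $\Z^N$, respectively. Then $\sum_j y_jv_j$ is a lattice point with last coordinate $k:=\sum_j y_j$. As all $y_j$ are positive, it lies in the relative interior of $kP$. So $\sum_j y_j\geq n+1-d$ by \eqref{codeg}, and the same holds for $z$. Since $y_j+z_j$ equals $1$ for $j\in\supp(x)$ and $2$ otherwise, we get
\[2N-\card{\supp(x)}=\sum_{j=1}^N (y_j+z_j)\geq 2(n+1-d).\qedhere\]
\end{proof}

\begin{lemma}\label{apex}
Let $i\in[N]$. If $x_i\in\Z$ for all $x\in\Lambda$, then $P$ is a lattice pyramid with apex $v_i$.
\end{lemma}

\begin{proof}
If $\sum_j x_jv_j=0$, then all real multiples of $x$ lie in $\Lambda$, which forces $x_i=0$. Therefore $u(\sum_j x_jv_j):=x_i$ is a well-defined linear form on $\R^{n+1}$. By assumption it is integral on $\Z^{n+1}$. It equals $1$ at $v_i$ and $0$ at the other vertices.
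\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\leq c+n+1$, and assume that $P$ is not a lattice pyramid. By Lemma~\ref{apex} there is for each $i\in[N]$ some $x^{(i)}\in\Lambda$ with $i\in\supp(x^{(i)})$. Consider the $2^N$ sums
\[x^S:=\sum_{i\in S}x^{(i)}\in\Lambda \qquad (S\subseteq[N]).\]
For $i\notin S$ the vectors $x^S$ and $x^{S\cup\{i\}}$ differ by $x^{(i)}$, so at least one of them has $i$ in its support. Thus each $i$ lies in $\supp(x^S)$ for at least half of all $S$, and the average of $\card{\supp(x^S)}$ is at least $N/2$. As $x^\emptyset=0$ has empty support, some $x^S$ has support larger than $N/2$. Now Lemma~\ref{small} gives $N<4(N-n-1+d)$. Hence
\[4(n+1)<3N+4d\leq 3(n+1)+3c+4d,\]
that is, $n<3c+4d-1$.
\end{proof}

\section{The optimal bound}

We keep the notation of the previous section, and for $m\in\N$ we set
\[f(m):=\sum_{k\geq0}\lfloor m/2^k\rfloor=2m-s(m).\]
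This function is non-decreasing and satisfies $f(m)=m+f(\lfloor m/2\rfloor)$.

The averaging is now replaced by Nill's halving argument \cite[Section~2]{Nil08}, in the form given to it by Higashitani \cite[Section~2]{Hig19}. We include a proof.

\begin{lemma}\label{halving}
Let $B$ be a finite set, $G\subseteq\R^B$ an additive subgroup, and $w\in\N$. If the supports of the elements of $G$ have size $\leq w$ and cover $B$, then $\card{B}\leq f(w)$.
\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=0$ being clear. Choose $x\in G$ whose support $T$ has maximal size, and let $y\in G$. The sets $\supp(y)$ and $\supp(x+y)$ together cover $T$, so one of them contains at least half of $T$. Outside of $T$ they agree. By maximality, $\card{\supp(y)\setminus T}\leq\card{T}/2\leq w/2$. The induction hypothesis, applied to the projection of $G$ to $\R^{B\setminus T}$, yields $\card{B}\leq w+f(\lfloor w/2\rfloor)=f(w)$.
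\end{proof}

For $I\subseteq[N]$ let $A(I)\subseteq I$ be the set of indices that have a non-zero coefficient in some linear relation among the $v_j$ with $j\in I$. We put
\[A:=A([N]),\qquad B:=[N]\setminus A,\qquad w:=\max_{x\in\Lambda}\card{\supp(x)\cap B}.\]

\begin{lemma}\label{relations}
If the $v_j$ with $j\in I$ span $\R^{n+1}$, then
\[\card{A(I)}+w\leq 2(\card{I}-n-1+d).\]
\end{lemma}

\begin{proof}
Let $x\in\Lambda$ attain the maximum $w$. Subtracting a linear relation from $x$ changes neither $\sum_j x_jv_j$ nor the coordinates in $B$. So we may assume that $x_j=0$ for $j\notin I$.

Let $r\in\R^N$ be a generic linear relation among the $v_j$ with $j\in I$, so that $r_j\neq0$ precisely for $j\in A(I)$. For all but countably many $t\in\R$, the support of $x+tr\in\Lambda$ contains the disjoint sets $A(I)$ and $\supp(x)\cap B$.

Now, $x+tr$ vanishes outside of $I$. The polytope $\conv(v_j \,:\, j\in I)\subseteq P$ has dimension $n$, so its codegree is at least that of $P$, and its degree is $\leq d$ by \eqref{codeg}. Applying Lemma~\ref{small} to this polytope proves the statement.
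\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $N=c+n+1$, and assume that $P$ is not a lattice pyramid. Lemma~\ref{relations} with $I=[N]$ gives
\begin{equation}\label{first}
\card{A}+w\leq 2c+2d.
\end{equation}
Since $c\geq1$, we can also take for $I$ the indices of $n+2$ vertices spanning $\R^{n+1}$. These satisfy a non-trivial linear relation. It involves at least four of them, because no three vertices of a polytope are collinear. So Lemma~\ref{relations} gives $4+w\leq 2+2d$, and hence $\lfloor w/2\rfloor\leq d-1$.

By Lemma~\ref{apex}, the projection of $\Lambda$ to $\R^B$ satisfies the assumptions of Lemma~\ref{halving}. Therefore
\begin{equation}\label{second}
\card{B}\leq f(w)\leq w+f(d-1).
\end{equation}
Adding \eqref{first} and \eqref{second} yields $N\leq 2c+2d+f(d-1)$, that is,
\[n+1\leq c+4d-2-s(d-1).\]
The following example attains equality, which completes the proof.
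\end{proof}

\begin{example}
Let $P_1,P_2$ be lattice polytopes, placed at height one in lattices $L_1,L_2$ as in the previous section. Their {\em free join} is $\conv(P_1\times\{0\},\{0\}\times P_2)$, which lies at height one in $L_1\oplus L_2$ when heights are added. The cone over it is the product of the cones over $P_1$ and $P_2$. Thus the number of vertices, the dimension plus one, and the codegree are additive, and so is the degree by \eqref{codeg}. If the free join is a lattice pyramid, then restricting the function $u$ of Definition~\ref{pyr-def} shows that so is the factor containing the apex.

We use two kinds of factors. The prism $\conv(0,e_1,\ldots,e_c)\times[0,1]$ has dimension $c+1$, exactly $2c+2$ vertices, and codegree $c+1$, hence degree $1$. It is not a lattice pyramid, since each vertex lies on a square face. Moreover, for each $a\in\N$ there is a lattice simplex of degree $2^a$ and dimension $4\cdot2^a-2$ that is not a lattice pyramid. Higashitani constructs it from a binary simplex code \cite[Section~3]{Hig19}.

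Take the free join of the prism with one such simplex for each power $2^a$ in the binary expansion of $d-1$. The result is not a lattice pyramid. It has degree $d$ and $c+n+1$ vertices, where its dimension $n$ satisfies
\[n+1=(c+2)+4(d-1)-s(d-1)=c+4d-2-s(d-1).\]
\end{example}

\end{document}
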